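# Longitudinal rigidity of Anosov flows without quasiconformality or pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foulon and Hasselblatt proved that a uniformly quasiconformal, transversely symplectic Anosov flow with Lipschitz $E^u\oplus E^s$ is algebraic up to a canonical time change. We prove the corresponding rigidity without quasiconformality, for exact transversely symplectic flows orbit equivalent to a geodesic flow in negative curvature. In particular, on every closed negatively curved manifold of odd dimension, a smooth time change of the geodesic flow with Lipschitz $E^u\oplus E^s$ is canonical up to a constant factor. The same holds in all dimensions if the time change is reversible or the weak bundles are $C^1$. We also show, with no pinching assumption, that $C^1$ orbit equivalent geodesic flows in negative curvature are $C^1$ conjugate after rescaling.

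## 1. Introduction

The *canonical form* of an Anosov flow is the 1-form that equals 1 on the generator and vanishes on $E^u\oplus E^s$. In general it is only Hölder. A *canonical time change* replaces a generator $X$ by $X/(1+\theta(X))$, where $\theta$ is a closed 1-form.

### Known results

The main theorem of Foulon and Hasselblatt [FH2, Theorem 1.1] (see also [FFH]) concerns uniformly quasiconformal, transversely symplectic Anosov flows in dimension at least 5. It says that $E^u\oplus E^s$ is Zygmund, and that the following are equivalent:

- $E^u\oplus E^s$ is little Zygmund;
- the longitudinal KAM-cocycle is a coboundary;
- $E^u\oplus E^s$ is Lipschitz;
- up to finite covers, rescaling and a canonical time change, the flow is the suspension of a toral automorphism or a real hyperbolic geodesic flow.

By Fang's classification [Fa], the hypotheses already make the flow a time change of one of these algebraic models, up to finite covers. Beyond the quasiconformal case, the best results I know are the following.

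- For volume-preserving flows in dimension 3, a Lipschitz $E^u\oplus E^s$ forces a suspension or a contact flow [FH1].
- Lipschitz rigidity holds for time changes of negatively curved locally symmetric geodesic flows, and of suspensions of nilmanifold automorphisms [FH2].
- Hamenstädt [H1] proved that a continuous exact 2-form invariant under a negatively curved geodesic flow is a multiple of the symplectic form, *provided the Anosov splitting is $C^1$*.
- An exact Anosov magnetic flow with $C^1$ splitting has zero magnetic field (Paternain [P], Dairbekov–Paternain [DP]).

The discrete-time analogue, that Anosov symplectomorphisms have no nonzero continuous invariant exact 2-forms, is a recent conjecture of Gogolev and Rodriguez Hertz [GRH].

In dimension at least 5, all the flows covered by these results have $C^1$ weak bundles. Without curvature pinching, the weak bundles of a geodesic flow can be merely Hölder [Ha].

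### New results

We work throughout under the following hypothesis.

**(H)** $g^t$ is a $C^\infty$ Anosov flow with generator $X$ on a closed connected manifold $M^{2n+1}$, $n\ge2$. There is a smooth 1-form $\alpha$ such that $\omega=d\alpha$ has kernel $\mathbb RX$. Some homeomorphism $M\to SV$ carries oriented orbits to oriented orbits of the geodesic flow of a closed negatively curved manifold $V^{n+1}$.

This includes every negatively curved geodesic flow with $\dim V\ge3$, with $\alpha$ the Liouville form. It also includes their small Finsler and exact magnetic perturbations.

Put $\Gamma=\pi_1M=\pi_1V$. Each $\gamma\in\Gamma\setminus\{1\}$ determines one closed orbit, possibly multiply covered. We write $\ell_\beta(\gamma)$ for the integral of a 1-form $\beta$ over it.

**Theorem A.** *Let $\varphi$ be generated by $X/a$, where $a>0$ is $C^r$ with $r>2$. (The case $a=1$ is allowed.) Assume one of the following:*

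*(a) $\dim V$ is odd, that is, $\dim M\equiv1\pmod 4$;*

*(b) the weak bundles are $C^1$;*

*(c) for every $\gamma$, the orbits $\gamma$ and $\gamma^{-1}$ have the same $\varphi$-period and the same action $\ell_\alpha$.*

*Then the bundle $E^u\oplus E^s$ of $\varphi$ is Lipschitz if and only if the canonical form of $\varphi$ is*
$$A=c\,\alpha+\theta+d\chi,$$
*with $c\ne0$ constant, $\theta$ smooth and closed, and $\chi\in C^{1,1}$. In that case, if $a$ is $C^\infty$, then $A$ is a $C^\infty$ contact form.*

For a geodesic flow, this says that $\varphi$ is conjugate to a canonical time change of $X/c$. Case (b) contains the geodesic half of the rigidity implication in [FH2, Theorem 1.1]. Cases (a) and (c) assume nothing about the weak bundles or the expansion rates.

Theorem A follows from a result about forms. Call a continuous 1-form $A$ *admissible* if its distributional derivative $dA$ is in $L^\infty$ and $\iota_XdA=0$. We use two further conditions:

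- **(C)** $dA$ is continuous.
- **(L)** $A$ is Lipschitz and $A(X)\in C^r$ for some $r>2$.

Let $m$ be the smooth invariant probability measure of $g^t$.

**Theorem B.** *Let $A$ be admissible with $A(X)>0$. Then $\int\alpha(X)\,dm\ne0$. Put*
$$c=\frac{\int A(X)\,dm}{\int\alpha(X)\,dm},\qquad \beta=A-c\alpha .$$

1. *Under (C) or (L), $\ell_\beta(\gamma)+\ell_\beta(\gamma^{-1})=0$ for all $\gamma$. If also $\ell_\beta(\gamma)=\ell_\beta(\gamma^{-1})$ for all $\gamma$, then $\beta$ is the differential of a $C^1$ function.*
2. *Under (C) or (L), if $\dim V$ is odd, then $dA=c\,\omega$.*
3. *If the weak bundles are $C^1$, then $dA=c\,\omega$. Neither (C) nor (L) is needed here.*

In the corollaries, $V$ and $V'$ are arbitrary closed connected negatively curved manifolds of dimension at least 3.

**Corollary C.** *If $\dim V$ is odd, every continuous exact 2-form invariant under the geodesic flow is a constant multiple of $d\alpha$.*

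**Corollary D.** *Suppose a $C^1$ diffeomorphism $SV\to SV'$ maps oriented geodesic orbits to oriented geodesic orbits. Then the marked length spectra are proportional, and after rescaling one metric the geodesic flows are $C^1$ conjugate.*

**Corollary E.** *Let $\theta$ be a smooth, sufficiently $C^2$-small 1-form on $V$. If the magnetic flow of $d\theta$ on $SV$ has Lipschitz $E^u\oplus E^s$, then $d\theta=0$.*

**What is not proved.** When (a), (b) and (c) all fail, we obtain only the period identity in Theorem B(1). We do not extend the Zygmund statements of [FH2], and we add nothing to its results on suspensions.

### Method

As in [H1] and [FH2], the starting point is that $d\beta$ is nilpotent relative to $\omega$. We encode both forms by cross ratios on the sphere at infinity, following Otal [O] and Hamenstädt [H2].

The main new step is to move a boundary point so that the cross ratio of $\alpha$ grows while that of $\beta$ stays almost constant. This uses only small quadrilaterals with comparable sides, where no regularity of holonomies is needed (compare the estimates of the temporal function in [Li]). If $d\beta\ne0$, the motion produces a nowhere vanishing vector field on $S^n$.

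We use standard facts about Anosov flows [KH], and the coarea formula and weak continuity of Jacobians for Lipschitz maps. From now on, $E^u,E^s,W^u,W^s$ refer to $g^t$, and $M$ carries a fixed smooth metric.

## 2. Nilpotency and cross ratios

For any admissible $\beta$, Cartan's formula gives
$$g^{t*}\beta-\beta=dI_t,\qquad I_t=\int_0^t\beta(X)\circ g^s\,ds. \tag{1}$$
Thus $I_t(p)$ is $C^1$ in $(t,p)$, and $d\beta$ is invariant. Being bounded, $d\beta$ vanishes almost everywhere on $E^u\times E^u$ and on $E^s\times E^s$.

We identify $(E^u)^*$ with $E^s$ using $\omega$. A bilinear form $B$ on $E^u\times E^s$ then becomes an endomorphism of $E^s$, by $B(u,w)=\omega(u,Bw)$.

Let $A$ and $\beta$ be as in Theorem B. Put $\eta=d\beta$, and let $N$ be the endomorphism corresponding to $\eta$.

**Lemma 1.** *The constant $c$ is well defined, and $N$ is nilpotent almost everywhere.*

*Proof.* Stokes' formula applies below by mollification. For every 1-form $\lambda$, the form $\lambda\wedge\omega^n$ is a fixed multiple of $\lambda(X)\,m$. By ergodicity, $dA\wedge\omega^{n-1}=c'\omega^n$ for a constant $c'$. Hence
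$$0\ne\int A\wedge\omega^n=c'\int\alpha\wedge\omega^n,$$
so $c$ is defined.

Likewise $\eta^j\wedge\omega^{n-j}=c_j\omega^n$ with $c_j$ constant. For $0\le j<n$,
$$c_{j+1}\int\alpha\wedge\omega^n=\int\beta\wedge\eta^j\wedge\omega^{n-j}=c_j\int\beta\wedge\omega^n=0 .$$
Therefore $\det(I+tN)\,\omega^n=(\omega+t\eta)^n=\omega^n$ for all $t$. ∎

Let $\partial\cong S^n$ be the ideal boundary of $\tilde V$. Let $\partial^2$ and $\partial^3$ be the spaces of distinct pairs and triples. The action of $\Gamma$ on $\partial^3$ is cocompact.

The orbit equivalence gives each $p\in\tilde M$ a forward endpoint $p^+$ and a backward endpoint $p^-$. The weak stable leaves are the sets $\{p^+=x\}$, and the weak unstable leaves are the sets $\{p^-=y\}$.

An admissible form $\beta$ is exact on each weak leaf in $\tilde M$. Indeed, on a strong stable leaf it is the locally uniform limit of $-dI_t$ as $t\to\infty$. The weak leaf is the product of this leaf with the flow direction, so (1) extends the primitive. The unstable case is symmetric.

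Choose primitives $\psi_x^+$ on $\{p^+=x\}$ and $\psi_y^-$ on $\{p^-=y\}$. On the common orbit of these leaves, $\psi_y^--\psi_x^+$ is a constant $H(x,y)$. Set
$$h^\beta_{y,y'}(x)=H(x,y)-H(x,y'),\qquad [x,x';y,y']_\beta=h^\beta_{y,y'}(x')-h^\beta_{y,y'}(x).$$

This *cross ratio* is defined when $\{x,x'\}\cap\{y,y'\}=\emptyset$. It is the integral of $\beta$ around a loop that runs inside weak leaves through the orbits $(x,y)$, $(x',y)$, $(x',y')$, $(x,y')$. It is continuous and $\Gamma$-invariant, and it is additive and antisymmetric in each pair. We write
$$F=[\ \cdot\ ]_\beta,\qquad G=[\ \cdot\ ]_\alpha .$$

Let $\gamma^+$ and $\gamma^-$ be the attracting and repelling fixed points of $\gamma$. Composition with $\gamma$ adds $\ell_\beta(\gamma)$ to $\psi^-_{\gamma^-}$ and subtracts $\ell_\beta(\gamma^{-1})$ from $\psi^-_{\gamma^+}$. Hence
$$[x,\gamma x;\gamma^-,\gamma^+]_\beta=\ell_\beta(\gamma)+\ell_\beta(\gamma^{-1}), \tag{2}$$
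and likewise for $\alpha$.

For small $u\in E^u_p$ and $w\in E^s_p$, let $p_u\in W^u(p)$ and $p_w\in W^s(p)$ be their images under the leafwise exponential maps. Put
$$F_p(u,w)=F(p^+,p_u^+;p^-,p_w^-),$$
and define $G_p(u,w)$ in the same way.

## 3. Small quadrilaterals

In Sections 3–5 we assume (C) or (L).

**Lemma 2.** *Let $\Psi:\mathbb R^n\to\mathbb R^n$ be $L$-Lipschitz, with nilpotent derivative almost everywhere. Then $\mathrm{id}-\Psi$ is bijective, and its inverse is $K$-Lipschitz for $K=\sum_{j<n}L^j$.*

*Proof.* Suppose $\Lambda_t=\mathrm{id}-t\Psi$ is a bi-Lipschitz bijection for some $t\in[0,1]$. Its inverse has derivative $\sum_{j<n}(tD\Psi)^j$ almost everywhere, so the inverse is $K$-Lipschitz. Consequently
$$\Lambda_{t'}=\bigl(\mathrm{id}-(t'-t)\Psi\circ\Lambda_t^{-1}\bigr)\circ\Lambda_t$$
is a bi-Lipschitz bijection whenever $|t'-t|KL<1$. Starting from $t=0$, we reach $t=1$ in finitely many steps. ∎

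Averages of nilpotent matrices need not be nilpotent. In case (L), the next lemma overcomes this difficulty. Its use of Lusin's theorem is borrowed from Livšic's regularity argument for measurable coboundaries.

Assume (L). At a point $q$ where $\beta$ is differentiable, define
$$P_q(u,w)=(\nabla_u\beta)(w),\qquad P'_q(u,w)=(\nabla_w\beta)(u)\qquad(u\in E^u_q,\ w\in E^s_q).$$
These are bounded endomorphism fields of $E^s$, and $N=P-P'$. We identify nearby fibres of $E^s$ by parallel transport followed by projection.

**Lemma 3.** *Assume (L). There are a full measure set $\Omega$ of differentiability points of $\beta$ and constants $C,\kappa>0$ with the following property. Let $q_0,\dots,q_l\in\Omega$ lie in one local strong unstable leaf, within a small distance $d$ of $q_0$. Then for all real $\lambda_i$ and $1\le j\le n$,*
$$\Bigl|\operatorname{tr}\Bigl(\sum_{i=1}^l\lambda_i(P_{q_i}-P'_{q_0})\Bigr)^j\Bigr|\le C\Bigl(\sum_i|\lambda_i|\Bigr)^jd^\kappa .$$
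*The constants do not depend on $l$.*

*Proof.* By (1), the set of differentiability points is invariant. Put $D_q=Dg^1|_{E^s_q}$. Differentiating (1) for $t=1$ gives
$$P_q=D_q^{-1}P_{g^1q}D_q-\Xi_q .$$
Here $\Xi$ is the restriction of $\nabla dI_1-\beta\circ\nabla Dg^1$ to $E^u\times E^s$. It is Hölder because $r>2$. Since $N$ is invariant, $P'$ satisfies the same equation.

Choose increasing compact sets $K_\nu$ on which $P$ is continuous, with $m(K_\nu)\to1$. Let $\Omega$ consist of the differentiability points at which $N$ is nilpotent and whose backward $g^1$-orbit visits $K_\nu$ with a frequency tending to 1 as $\nu\to\infty$. By Birkhoff's theorem, $\Omega$ has full measure.

Normalize $\sum|\lambda_i|=1$. Let $T_k$ be the sum in the statement, formed at the points $g^{-k}q_i$. The $T_k$ are uniformly bounded, and these points approach each other exponentially. The terms $\Xi$ cancel up to a Hölder error. Thus, for some $\kappa,\rho>0$ and $D=D_{g^{-k-1}q_0}$,
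$$T_{k+1}=D^{-1}T_kD+O(e^{-\rho k}d^\kappa).$$
Traces are invariant under conjugation, so summing the errors gives
$$|\operatorname{tr}T_0^j-\operatorname{tr}T_k^j|\le Cd^\kappa\quad\text{for all }k.$$

For $\nu$ large, all the points $g^{-k}q_i$ lie in $K_\nu$ simultaneously for infinitely many $k$. Along these $k$,
$$T_k-\Bigl(\sum\lambda_i\Bigr)N_{g^{-k}q_0}\to0,$$
and hence $\operatorname{tr}T_k^j\to0$. ∎

**Proposition 4.** *Let $p_k\to p$ and $\delta_k\downarrow0$. Along a subsequence there is a continuous function $\Phi$ on $E^u_p\times E^s_p$ such that*
$$\delta_k^{-2}G_{p_k}(\delta_ku_k,\delta_kw_k)\to\omega(u,w),\qquad \delta_k^{-2}F_{p_k}(\delta_ku_k,\delta_kw_k)\to\Phi(u,w)$$
*whenever $E^u_{p_k}\ni u_k\to u$ and $E^s_{p_k}\ni w_k\to w$.*

*For each $\varepsilon>0$ there is $R$, independent of the sequences, such that every unit vector $w\in E^s_p$ admits $u_0\in E^u_p$ with*
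$$|u_0|<R,\qquad\omega(u_0,w)=1,\qquad|\Phi(z+\tau u_0,w)-\Phi(z,w)|\le\varepsilon|\tau|\quad\text{for all }z,\tau. \tag{3}$$

*Proof.* **Step 1: the limit.** Use normal coordinates at $p$, translate $p_k$ to $0$, and dilate by $\delta_k^{-1}$. The loop defining the cross ratio can be taken to consist of four arcs in strong leaves and one orbit segment. Since the splitting is continuous, the four rescaled arcs converge in $C^1$ to the sides of the parallelogram $0,u,u+w,w$. The length of the rescaled orbit segment tends to zero.

Stokes' formula now gives the limit for $G$. In case (C) it also gives $\Phi=\eta_p$.

In case (L), the covector-valued functions
$$\beta_k(z)=\delta_k^{-1}\bigl(\beta(p_k+\delta_kz)-\beta(p_k)\bigr)$$
are uniformly Lipschitz. A subsequence converges locally uniformly to some $\beta_\infty$, and $\Phi(u,w)$ is the integral of $\beta_\infty$ around the parallelogram.

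**Step 2: the form of $\Phi$.** We claim that
$$\Phi(u,w)=b(u)(w)-\omega(u,e(w)), \tag{4}$$
where $b:E^u_p\to(E^s_p)^*$ and $e:E^s_p\to E^s_p$ vanish at $0$ and have Lipschitz constants bounded independently of the sequences. In case (C), take $b(u)=\eta_p(u,\cdot)$ and $e=0$.

In case (L), formula (1) gives
$$\beta|_{E^s}=-\int_0^\infty d\bigl(\beta(X)\circ g^t\bigr)|_{E^s}\,dt .$$
The first and second derivatives of $\beta(X)\circ g^t$ along stable leaves decay exponentially, and the leaves vary continuously in $C^2$. So at differentiability points, $\nabla\beta|_{E^s\times E^s}$ agrees with a tensor that is continuous on $M$. The same holds for $E^u$.

It follows that the restrictions of $D\beta_\infty$ to $E^s_p\times E^s_p$ and $E^u_p\times E^u_p$ are constants $Q^s$ and $Q^u$. Therefore
$$\beta_\infty(u+w)|_{E^s_p}=b(u)+Q^s(w,\cdot),\qquad \beta_\infty(u+w)|_{E^u_p}=\omega(\cdot,e(w))+Q^u(u,\cdot),$$
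which defines $b$ and $e$. The $Q$-terms cancel in the integral around the parallelogram. This proves (4).

**Step 3: nilpotency survives.** Let $\mathcal B\subset\operatorname{End}E^s_p$ be the set of averages of $Db$ over balls. We claim that for finitely many $B_i\in\mathcal B$ and real $\lambda_i$, the map
$$\Psi(w)=\sum_i\lambda_i\bigl(B_iw-e(w)\bigr) \tag{5}$$
has nilpotent derivative almost everywhere. In case (C), $\Psi$ is a multiple of $N_p$, which is nilpotent by continuity.

Assume (L). Call $q$ *typical* if $q\in\Omega$ and almost every point of $W^u_{\rm loc}(q)$ lies in $\Omega$. By absolute continuity of the foliations, there are strong stable leaves passing within $o(\delta_k)$ of $p_k$ on which almost every point is typical.

After rescaling, these leaves are graphs $\sigma_k$ over larger and larger balls of $E^s_p$. They converge to the inclusion in $C^1_{\rm loc}$. Let $q_k(w)\in M$ be the point corresponding to $\sigma_k(w)$, and put $e_k(w)=\beta_k(\sigma_k(w))|_{E^u_p}$. The maps $e_k$ are uniformly Lipschitz and converge locally uniformly to $e$. For almost every $w$, all the points $q_k(w)$ are typical and
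$$De_k(w)=P'_{q_k(w)}+o(1).$$

Fix such a $w$. The rescaled unstable leaves through $q_k(w)$ are graphs over $E^u_p$ converging in $C^1_{\rm loc}$ to $w+E^u_p$. Evaluating $\beta_k$ along them and restricting to $E^s_p$ gives uniformly Lipschitz maps
$$b_k\to b+Q^s(w,\cdot).$$
Thus $Db_k\to Db$ weakly. Also $Db_k=P+o(1)$ almost everywhere, with the error uniform on bounded sets.

Each $B_i$ is therefore within $o(1)$ of a finite convex combination of values of $P$, taken at points of $\Omega\cap W^u_{\rm loc}(q_k(w))$ at distance $O(\delta_k)$ from $q_k(w)$.

Define $\Psi_k$ by (5) with $e_k$ in place of $e$. Lemma 3 gives $\operatorname{tr}(D\Psi_k(w))^j\to0$ for $1\le j\le n$. So for every $t$, $\det(I-tD\Psi_k)\to1$ boundedly almost everywhere. Jacobian determinants are weakly continuous under locally uniform convergence of uniformly Lipschitz maps. Hence $\det(I-tD\Psi)=1$ almost everywhere, which proves the claim.

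**Step 4: separation.** Fix a unit vector $w$. Let $\mathcal C$ be the set of values $\Psi(w)$ of all maps (5) with $\sum|\lambda_i|\le1/\varepsilon$. This set is convex and symmetric.

These maps fix $0$ and have a common Lipschitz bound. By Lemma 2, $\operatorname{dist}(w,\mathcal C)\ge1/K$, where $K$ depends on $\varepsilon$ but not on the sequences. So there is a linear functional $\xi$ of norm 1 with
$$\xi(w)\ge1/K+\sup_{\mathcal C}|\xi| .$$

Define $u_0$ by $\omega(u_0,\cdot)=\xi/\xi(w)$. Its norm is bounded in terms of $K$, and
$$|\omega(u_0,Bw-e(w))|\le\varepsilon\quad\text{for all }B\in\mathcal B .$$
By (4) and Lebesgue differentiation, $|\partial_{u_0}\Phi(\cdot,w)|\le\varepsilon$ almost everywhere. This gives (3). ∎

Step 1 with $p_k=p$ shows that $\delta^{-2}F_p(\delta u,\delta w)\to\eta_p(u,w)$ at almost every $p$. In particular,
$$F\equiv0\ \Longrightarrow\ \eta=0. \tag{6}$$

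**Lemma 5.** *For every $\varepsilon>0$ there are $R,\delta_0>0$ and a continuous map $(p,w)\mapsto u(p,w)\in E^u_p$, defined for $w\in E^s_p$ with $0<|w|<\delta_0$, such that*
$$|u|\le R|w|,\qquad G_p(u,w)>0,\qquad|F_p(u,w)|\le\varepsilon\,G_p(u,w).$$

*Proof.* Put $\mu=3n+2$ and $\varepsilon'=\varepsilon/(4\mu)$. Take $R$ from Proposition 4 for $\varepsilon'$. Writing $\delta=|w|$, call $u$ *good* for $(p,w)$ if $|u|<R\delta$, $\omega(u,w)>\frac34\delta^2$, and
$$|F_p(z+\tau u,w)-F_p(z,w)|<2\varepsilon'\delta^2\quad\text{for }|z|\le R\delta,\ 0\le\tau\le1 .$$
This is an open condition on $(p,w,u)$.

Arguing by contradiction with Proposition 4, we find $\delta_0$ such that for $0<\delta<\delta_0$:

- good vectors exist;
- $|G_p(u,w)-\omega(u,w)|<\delta^2/4$ whenever $|u|\le R\delta$.

By openness, good vectors can be chosen continuously near each $(p,w)$. The pairs $(p,w)$ form a manifold of dimension $\mu-1$. So we can combine the local choices by a partition of unity with at most $\mu$ nonzero terms at each point.

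The resulting $u=\sum\tau_iu_i$ satisfies $G_p(u,w)>\delta^2/2$. Its partial sums have norm at most $R\delta$. Adding one term at a time gives $|F_p(u,w)|\le2\mu\varepsilon'\delta^2=\varepsilon\delta^2/2$. ∎

## 4. Transport, and the proof of Theorem B(1)

**Proposition 6.** *For every $\varepsilon\in(0,1]$ there is a continuous $\Gamma$-equivariant map*
$$\partial^3\times\mathbb R\to\partial^3,\qquad((x,y,y'),s)\mapsto(x_s,y,y'),$$
*with $x_0=x$ and*
$$|G(x,x_s;y,y')-s|\le\varepsilon,\qquad|F(x,x_s;y,y')|\le\varepsilon(1+|s|). \tag{7}$$

We call $x_s$ an *$\varepsilon$-transport* of $x$.

*Proof.* Choose a point $p\in\tilde M$ with $p^+=x$ and $p^-=y$, continuously and equivariantly in the triple. For example, use the foot of the perpendicular from $y'$ to the geodesic, and the orbit equivalence. Let $p'$ be the point of $W^s(p)$ with $p'^-=y'$. By cocompactness, the stable distance from $p$ to $p'$ is bounded.

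For large $T$ we can therefore write $g^Tp'=(g^Tp)_w$, where $w\neq0$ is uniformly small. Take $u=u(g^Tp,w)$ from Lemma 5. Define a *step* to be the path
$$\tau\mapsto\bigl((g^Tp)_{\tau u}\bigr)^+,\qquad0\le\tau\le1 .$$
It starts at $x$, and it avoids $y$ and $y'$ by the local product structure.

The increment $\Delta G$ over a full step is a positive, continuous, invariant function of the triple. So it is bounded below by a positive constant. Lemma 5 gives $|\Delta F|\le\varepsilon\,\Delta G$. If $T$ is large, the increments of $F$ and $G$ over any part of a step are at most $\varepsilon/2$ in absolute value.

Iterate the step, traversing each one in time $\Delta G$. Additivity gives (7) for $s\ge0$. For $s\le0$, exchange $y$ and $y'$. ∎

**Proof of Theorem B(1).** Fix $\gamma$, and put $y=\gamma^-$ and $y'=\gamma^+$. Write
$$\mathcal P_\beta=\ell_\beta(\gamma)+\ell_\beta(\gamma^{-1}),\qquad\mathcal P_\alpha=\ell_\alpha(\gamma)+\ell_\alpha(\gamma^{-1}).$$
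By (2), the continuous function $\mathcal P_\beta h^\alpha_{y,y'}-\mathcal P_\alpha h^\beta_{y,y'}$ is $\gamma$-invariant. It is bounded, because $\langle\gamma\rangle$ acts cocompactly on $\partial\setminus\{\gamma^\pm\}$.

Evaluate it along an $\varepsilon$-transport, divide by $s$, and let $s\to\infty$. This gives $|\mathcal P_\beta|\le\varepsilon|\mathcal P_\alpha|$. Since $\varepsilon$ is arbitrary, $\mathcal P_\beta=0$.

Under the additional symmetry assumption, all periods of $\beta$ now vanish. By (1), the form $\bar\beta=\int_0^1g^{t*}\beta\,dt$ differs from $\beta$ by the differential of a $C^1$ function. Moreover $\bar\beta(X)=I_1$ is $C^1$.

Livšic's theorem says that a $C^1$ function with zero periods over a transitive Anosov flow is $X\chi$ for some $\chi\in C^1$. Applying it to $I_1$, we find that $\bar\beta-d\chi$ vanishes on $X$. By (1) this form is invariant, so it also vanishes on $E^u$ and $E^s$. ∎

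## 5. Proof of Theorem B(2)

We show that if $F\not\equiv0$, then $S^n$ carries a nowhere vanishing vector field.

### Heights

For $v\in S\tilde V$ and $x\ne v^\pm$, drop the perpendicular from $x$ to the geodesic of $v$. Let $t(v,x)$ be the time parameter of its foot. Let $\nu(v,x)\in v^\perp$ be its unit direction, parallel transported back to time 0. The map
$$\pi_v(x)=e^{t(v,x)}\nu(v,x)$$
is a homeomorphism $\partial\setminus\{v^\pm\}\to v^\perp\setminus\{0\}$, depending continuously on $v$.

Cocompactness and additivity give
$$|G(x,x';v^-,v^+)|\le C_0\bigl(1+|t(v,x)-t(v,x')|\bigr).$$
So every $\varepsilon$-transport relative to $(y,y')=(v^-,v^+)$ satisfies
$$|s-s'|\le C_1\bigl(1+|t(v,x_s)-t(v,x_{s'})|\bigr), \tag{8}$$
with $C_1$ independent of $\varepsilon$. Thus $|t(v,x_s)|\to\infty$ as $s\to\pm\infty$. The signs at the two ends are opposite, since by (8) a height cannot be attained at two distant parameters.

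Let $J(v,x)$ be the mean of $G(x',x;v^-,v^+)$ over the points $x'$ with $\pi_v(x')$ in the unit sphere of $v^\perp$. Then $J$ is continuous and $\Gamma$-invariant, and
$$J(v,x')-J(v,x)=G(x,x';v^-,v^+).$$

The set $\mathcal K=\{(v,x):|J(v,x)|\le1\}$ is compact modulo $\Gamma$. To see this, take $(v,x)\in\mathcal K$ and a point $z$ of height zero. A fixed 1-transport $z_s$ reaches the height of $x$ at some parameter $s$. The identity for $J$ gives $|s|\le2C_0+2$. By equivariance and cocompactness, $t(v,x)=t(v,z_s)$ is bounded.

Proposition 6 also gives the following normalization:

**(N)** Transporting $x$ with $s=-J(v,x)$ brings $(v,x)$ into $\mathcal K$. This operation is continuous in $(v,x)$. Its $F$-increment tends to $0$ with $\varepsilon$, uniformly on compact families.

### An invariant of triples

Define
$$\Theta(x,y,y')=\sup_{x'\ne y,y'}F(x',x;y,y').$$
This function is lower semicontinuous. Let $v$ have endpoints $(v^-,v^+)=(y,y')$. By (N), the supremum may be restricted to those $x'$ with $(v,x')\in\mathcal K$. So $\Theta$ is also finite and upper semicontinuous.

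Thus $\Theta$ is a continuous $\Gamma$-invariant function on $\partial^3$, and
$$\Theta(x',y,y')-\Theta(x,y,y')=F(x,x';y,y'). \tag{9}$$

Fix $o\in\tilde V$ and put $\Sigma=S_o\tilde V$.

**Lemma 7.** *Let $D\subset\Sigma$ be a closed hemisphere, let $\tau$ be a value of $\Theta$, and let $\rho>0$. There is a continuous map $x:D\to\partial$ with $x(v)\ne v^\pm$ and*
$$|\Theta(x(v),v^-,v^+)-\tau|<\rho\quad\text{for all }v\in D .$$

*Proof.* Call a continuous map $(y,y'):D\to\partial^2$ *liftable* if, for every $\rho>0$, it extends to a continuous map $(x,y,y'):D\to\partial^3$ with $|\Theta-\tau|<\rho$.

We claim that if two continuous maps $D\to\partial^2$ share one coordinate and the first is liftable, then so is the second. The corresponding geodesics are asymptotic. Going far towards their common endpoints, we can represent them by continuous maps $v_1,v_2:D\to S\tilde V$ that are uniformly as close as we wish.

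Take a lift $x$ of the first map. By (N), we may arrange that $(v_1,x)\in\mathcal K$, while changing $\Theta$ arbitrarily little. Since $\mathcal K$ is compact modulo $\Gamma$, the function $\Theta(x,v^-,v^+)$ is defined and uniformly continuous near $\mathcal K$. So if $v_1$ and $v_2$ were chosen close enough, the same $x$ lifts the second map with arbitrarily small additional error. This proves the claim.

Some constant map is liftable, because $\tau$ is a value of $\Theta$. Changing one coordinate at a time shows that all constant maps are liftable. Let $v_0$ be the centre of $D$. Then $v^+\ne v_0^-$ for $v\in D$, so the claim applies successively to the maps
$$(v_0^-,v_0^+),\qquad(v_0^-,v^+),\qquad(v^-,v^+).\qquad∎$$

### The vector field

Suppose $F\not\equiv0$. By (9), $\Theta$ takes two values $\tau_1\neq\tau_2$. Write $\Sigma=D_1\cup D_2$ as a union of opposite hemispheres. Apply Lemma 7 on $D_i$, with value $\tau_i$ and $\rho=|\tau_1-\tau_2|/4$, to obtain maps $x^i$.

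Since $v^\perp=T_v\Sigma$, we get nowhere vanishing vector fields
$$Z(v)=\pi_v(x^1(v))\ \text{ on }D_1,\qquad Y_s(v)=\pi_v\bigl(x^2(v)_s\bigr)\ \text{ on }D_2,$$
where the subscript $s$ denotes an $\varepsilon$-transport.

Let $T_0$ bound the absolute heights of $x^1$ and $x^2$ on the equator, and take $L>C_1(1+2T_0)$. By (8), the heights of $x^2(v)_{L}$ and $x^2(v)_{-L}$ exceed $T_0$ in absolute value. They have opposite signs: otherwise one of them would also be attained at a parameter of the other sign, contradicting (8).

The equator is connected. So along all of it, one of $Y_{\pm L}$ is shorter than $Z$ and the other is longer. Call these $Y_{\rm short}$ and $Y_{\rm long}$.

The number $L$ does not depend on $\varepsilon$. Choose $\varepsilon$ with $\varepsilon(1+L)<\rho$. By (7) and (9), $\Theta$ has different values at $x^1(v)$ and $x^2(v)_s$ for $|s|\le L$. Hence $Z-Y_s$ never vanishes on the equator.

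On the equator we therefore have homotopies through nowhere vanishing sections of $T\Sigma$:
$$Z\ \simeq\ Z-Y_{\rm short}\ \simeq\ Z-Y_{\rm long}\ \simeq\ -Y_{\rm long}.$$
The last field extends over $D_2$ without zeros, so $Z$ does too. Thus $S^n$ has a nowhere vanishing vector field, and $n$ is odd.

If $\dim V=n+1$ is odd, it follows that $F\equiv0$. By (6), $\eta=0$. ∎

## 6. Proof of Theorem B(3)

Here $A$ is only admissible, and the weak bundles are $C^1$. The idea of producing a common kernel on the sphere at infinity is Hamenstädt's [H1]. In our setting the kernel is only measurable, and we use the coarea formula in place of a foliation.

The two leaf spaces give $\partial$ two $C^1$ structures, one for the variable $x$ and one for $y$. The pair $(x,y)$ gives $C^1$ coordinates on local transversals. Normalize the primitives $\psi^\pm$ continuously. On a transversal,
$$\beta=d_x\psi^-+d_y\psi^+=d_xH+d\psi^+ .$$
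So the distributional mixed derivative of $H$ is $-\eta$, which is locally bounded. Mollification gives, locally,
$$|F(x,x';y,y')|\le C|x-x'|\,|y-y'| . \tag{10}$$
The same holds for $G$. Subdividing a path from $y$ to $y'$ that avoids $x$ shows that $h^\beta_{y,y'}$ and $h^\alpha_{y,y'}$ are locally Lipschitz on $\partial\setminus\{y,y'\}$.

Fix a countable dense set $\mathcal Y\subset\partial$. At almost every $x$, all these functions with $y,y'\in\mathcal Y$ are differentiable. By (10), they are then differentiable at $x$ for all $y,y'\ne x$.

**Step 1: for almost every $x$, the covectors $d h^\beta_{y,y'}(x)$ span a proper subspace.**

For $p\in M$ and small $w\in E^s_p$, regard
$$\zeta_p(w)=dh^\beta_{p^-,p_w^-}(p^+),\qquad\xi_p(w)=dh^\alpha_{p^-,p_w^-}(p^+)$$
as elements of $(E^u_p)^*=E^s_p$. By (10) they are Lipschitz in $w$. The theorems of Rademacher and Fubini give, for almost every $p$,
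$$\xi_p(w)=w+o(|w|),\qquad\zeta_p(w)=N_pw+o(|w|). \tag{11}$$
By Egorov's theorem, (11) is uniform on a set $E$ of positive measure on which $N$ is nilpotent and bounded. Almost every $p$ visits $E$ at arbitrarily large times.

Take such a $p$, and put $x=p^+$ and $y=p^-$. Suppose the span is the whole cotangent space. By additivity, some covectors $dh^\beta_{y,y_i}(x)$, $1\le i\le n$, form a basis. Write
$$dh^\alpha_{y,y_j}(x)=\sum_iB_{ji}\,dh^\beta_{y,y_i}(x).$$

For large $t$, the points $y_j$ correspond to nonzero vectors $w_j\in E^s_{g^tp}$ that tend to zero. When $g^tp\in E$, (11) gives
$$w_j-\sum_iB_{ji}N_{g^tp}w_i=o\bigl(\max_i|w_i|\bigr).$$
But $B\otimes N_{g^tp}$ is nilpotent and bounded, so $I-B\otimes N_{g^tp}$ has uniformly bounded inverse. This is a contradiction.

**Step 2: a common level arc.**

Let $k\le n-1$ be the essential supremum of the dimension of the span. Choose $k$ of the functions $h^\beta_{y,y'}$, with $y,y'\in\mathcal Y$, whose differentials are independent at some point. Add $n-1-k$ coordinate functions to obtain, on a small ball, a Lipschitz map $\Lambda$ to $\mathbb R^{n-1}$ whose derivative at the centre has rank $n-1$.

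After affine changes of coordinates, $\Lambda(z,t)=z+o(|z|+|t|)$ for $(z,t)\in\mathbb R^{n-1}\times\mathbb R$. For small $\rho$, $|z_0|<\rho/2$ and $|t|\le\rho$, the map
$$z\mapsto z-\Lambda(z,t)+z_0$$
preserves the closed $\rho$-ball. Browder's theorem [B] says that a continuous one-parameter family of self-maps of a closed ball has a continuum of fixed points joining the two end parameters. So every level $\Lambda^{-1}(z_0)$ with $|z_0|<\rho/2$ contains a nontrivial continuum.

By the coarea formula, we can choose such a level that has finite length, misses $\mathcal Y$, and has the following properties at $\mathcal H^1$-almost every point $x$:

- all the $h^\beta_{y,y'}$ with $y,y'\in\mathcal Y$ are differentiable, and their differentials span a space of dimension at most $k$;
- $d\Lambda$ has rank $n-1$;
- the orbits with forward endpoint $x$ are dense in $M$.

A nontrivial continuum of finite length contains a rectifiable arc [Fal, Chapter 3]. Almost everywhere along this arc, the tangent lies in $\ker d\Lambda$, and hence in the kernel of every $dh^\beta_{y,y'}$. So these functions are constant on the arc.

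We obtain points $x\ne x'$ such that the orbit $(x,x')$ is dense in $M$ and $F(x,x';y,y')=0$ for all $y,y'\in\mathcal Y$. By continuity, this holds for all $y,y'\notin\{x,x'\}$.

The pairs $(x,x')$ with this vanishing property form a closed $\Gamma$-invariant subset of $\partial^2$. It contains a dense $\Gamma$-orbit, so it is all of $\partial^2$. Thus $F\equiv0$, the mixed derivative of $H$ vanishes, and $\eta=0$. ∎

## 7. Proofs of Theorem A and the corollaries

**Theorem A.** The stated formula for $A$ clearly makes $E^u\oplus E^s=\ker A$ Lipschitz.

Conversely, suppose $A$ is Lipschitz. It is $\varphi$-invariant and $A(X/a)=1$, so $\iota_XdA=0$. Thus $A$ is admissible and satisfies (L). In cases (a), (b) and (c), parts (2), (3) and (1) of Theorem B respectively show that $A-c\alpha$ is closed. Here $c\ne0$ because $a>0$.

A closed Lipschitz form can be written as $\theta+d\chi$, with $\theta$ smooth and closed and $\chi\in C^{1,1}$.

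If $a$ is smooth, then so is $X\chi=a-c\alpha(X)-\theta(X)$. Over a transitive Anosov flow, a continuous solution of a smooth cohomological equation is smooth [LMM]. So $A$ is smooth. It is a contact form because $A\wedge(dA)^n=c^nA\wedge\omega^n$ vanishes nowhere. ∎

**Corollary C.** A continuous exact 2-form has a continuous primitive $A$, by Hodge theory and Sobolev embedding. The invariant continuous 1-form $\iota_XdA$ vanishes on $X$, $E^u$ and $E^s$, so $A$ is admissible. Add a large multiple of $\alpha$ to make $A(X)>0$, and apply Theorem B(2). ∎

**Corollary D.** Let $\Psi$ be the diffeomorphism, and let $\alpha'$ be the Liouville form of $V'$. The form $A=\Psi^*\alpha'$ is admissible, satisfies (C), and has $A(X)>0$.

Its period $\ell_A(\gamma)$ is the length of the closed geodesic in the class $\Psi_*\gamma$. This is unchanged when $\gamma$ is inverted, as is $\ell_\alpha(\gamma)$. Theorem B(1) therefore gives $A=c\alpha+d\chi$, with $c>0$ and $\chi\in C^1$. In particular, the marked length spectra are proportional.

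Let $g'$ be the geodesic flow of $V'$. The $C^1$ map $p\mapsto g'^{-\chi(p)}(\Psi(p))$ pulls $\alpha'$ back to $c\alpha$ and intertwines $g^t$ with $g'^{ct}$. It pulls the contact volume back to a volume form, so it is a local diffeomorphism. Being homotopic to $\Psi$, it is a diffeomorphism. ∎

**Corollary E.** Let $\alpha_0$ be the Liouville form and $\pi:SV\to V$ the projection. By structural stability, the magnetic flow satisfies (H) with $\alpha=\alpha_0+\pi^*\theta$. It preserves Liouville measure and $\alpha(X)(v)=1+\theta(v)$. So $c=1$ for its canonical form.

Each nontrivial free homotopy class contains exactly one closed magnetic geodesic $\sigma_1$. It is therefore the unique minimizer of the Finsler length $L+\int\theta$ in that class, where $L$ is Riemannian length. Let $\sigma_2$ be the reverse of the closed magnetic geodesic in the inverse class. It minimizes $L-\int\theta$ in the class of $\sigma_1$.

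Theorem B(1) gives $\int_{\sigma_1}\theta=\int_{\sigma_2}\theta$. The two minimizing properties then give $L(\sigma_1)=L(\sigma_2)$, so $\sigma_1=\sigma_2$ by uniqueness.

Thus every closed magnetic geodesic remains a magnetic geodesic when reversed. Reversal changes the sign of the Lorentz force but not of the acceleration. Hence $\iota_vd\theta=0$ at every periodic vector $v$. These vectors are dense, so $d\theta=0$. ∎
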